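\documentclass[oneside,11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tG}{\widetilde{\Gamma}}
\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A polynomial bound for Ramanujan congruences]{Generalized Frobenius partitions and forms of half-integral weight: A polynomial bound for Ramanujan congruences}
\author{Claude}
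\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f=\sum a(n)q^n$ be a weakly holomorphic modular form of half-integral weight $w\neq 1/2$ on $\Gamma_1(M)$, with integer coefficients and poles of order at most $H$. Let $\ell$ be a prime modulo which $f$ has a pole at infinity. We prove that a Ramanujan congruence $a(\ell n+\beta)\equiv 0\pmod \ell$ forces
$$\ell\leq \max\{2|w|+3,\ 2^{22}M^7H^3\}.$$
This supplies an explicit bound whose existence was suspected by Sinick. As an application, we determine the Ramanujan congruences for $N$-colored generalized Frobenius partitions modulo all primes $\ell\nmid 6N$ outside the range $2\sqrt N<\ell<10^{26}N^{10}$, and modulo all primes $\ell\nmid 6N$ when $N$ is a prime power or twice a prime power.
\end{abstract}

\maketitle

\section{Introduction}

We write $\N$, $\Z$ and $\Q$ for the positive integers, the integers and the rational numbers. The variable $z$ lies in the upper half plane, $e(x)=e^{2\pi i x}$ and $q=e(z)$. We put $(q;q)_\infty=\prod_{n\geq1}(1-q^n)$ and $\eta(z)=q^{1/24}(q;q)_\infty$.

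The number $c\phi_N(n)$ of $N$-colored generalized Frobenius partitions of $n$ was defined by Andrews. By \cite[Theorem 5.2]{andrews}, its generating function is
\begin{equation}\label{cphi}
C\Phi_N(q)=\sum_{n\geq0}c\phi_N(n)q^n=\frac{1}{(q;q)_\infty^N}\sum_{\substack{m\in\Z^N\\ m_1+\dots+m_N=0}}q^{(m_1^2+\dots+m_N^2)/2}.
\end{equation}
In particular $c\phi_1(n)$ is the partition function $P(n)$. We say that a sequence $a(n)$ has a \emph{Ramanujan congruence} modulo a prime $\ell$ if, for some $\beta$,
$$a(\ell n+\beta)\equiv0\pmod\ell\quad\text{for all }n.$$
Ramanujan found such congruences for $P(n)$ modulo $5$, $7$ and $11$. Ahlgren and Boylan \cite{ab}, building on work of Kiming and Olsson \cite{ko}, proved that there are no others.

The functions $c\phi_N(n)$ and $P(n)$ are tied together by identities of Kolitsch \cite{kol1,kol2}. These were extended by Chan, Wang and Yang \cite{cwy}, and then by Aygin and Nguyen \cite{an}.

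\begin{theorem}[Aygin--Nguyen 2021]\label{anth}
Let $N>1$ be squarefree and coprime to $6$. Then
$$c\phi_N(n)=\sum_{d\mid N}\frac Nd\,P\left(\frac{N}{d^2}n-\frac{N^2-d^2}{24d^2}\right)+b(n),$$
where $(q;q)_\infty^N\sum b(n)q^n$ is a cusp form. This cusp form is zero exactly when $N=5,7$ or $11$.
\end{theorem}

When the error term is zero, the identity carries Ramanujan's congruences over to $c\phi_N(n)$; see \cite{aad}. For other $N$ it does not decide which congruences exist. The broadest classification so far is due to Chen \cite{chen}. It concerns the series
\begin{equation}\label{hdef}
h_{N,r}(z)=\eta(z)^{-N}\sum_{\substack{m\in\Z^N\\ m_1+\dots+m_N=r}}q^{(m_1^2+\dots+m_N^2)/2-r^2/(2N)},
\end{equation}
which depend only on $\pm r$ modulo $N$. Note that $h_{N,0}=q^{-N/24}C\Phi_N(q)$. In this notation, \cite[Theorem 1.1]{chen} reads as follows.

\begin{theorem}[Chen 2026]\label{chenth}
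Let $\ell\nmid 6N$ be prime. The coefficient of $q^m$ in $h_{N,r}$ is divisible by $\ell$ for every $r$ and every exponent $m\equiv0\pmod\ell$ if and only if
\begin{equation}\label{list}
(\ell,\ N\bmod\ell)\in\{(5,1),(5,2),(7,1),(7,4),(7,5),(11,1),(11,5),(11,7)\}.
\end{equation}
\end{theorem}

For prime $N$, Chen obtains the same list from the single series $h_{N,0}$. For general $N$, work of Choi \cite{choi} on weakly holomorphic modular forms shows that $c\phi_N(n)$ has only finitely many Ramanujan congruences; see \cite[Section 1]{chen} for the history. This raises the question of how large the primes can be.

For reciprocals of many forms of integral weight, the theta cycle arguments of \cite{ko} give explicit bounds, as shown by Sinick \cite{sinick} and Dewar \cite{dewar}. In half-integral weight these arguments leave one residue class open, and it is the class in which Ramanujan's congruences lie. In \cite{ab,boylan,dewar} this class is handled by a computation with the coefficients of the particular form. Sinick suspected that an explicit bound exists in half-integral weight as well, and remarked that it seemed much harder to prove.

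Our aim is to prove such a bound in arbitrary level. It is polynomial in the level and in the order of the poles, and it does not depend on the coefficients. We say that a form $f$ has \emph{poles of order at most $H$} if $f|\gamma=O(q^{-H})$ for all $\gamma\in SL_2(\Z)$.

\begin{theorem}[Main Theorem]\label{mainth}
Let $M,H\in\N$ with $4\mid M$, and let $w\in\frac12+\Z$ with $w\neq\frac12$. Let $f=\sum a(n)q^n$ be a weakly holomorphic modular form of weight $w$ on $\Gamma_1(M)$, with integer coefficients and poles of order at most $H$. Suppose that $a(n)$ has a Ramanujan congruence modulo $\ell$.
\begin{itemize}
\item[i)] If $\ell\nmid a(n)$ for some $n<0$, then $\ell\leq\max\{2|w|+3,\ 2^{22}M^7H^3\}$.
\item[ii)] If $w<0$ and $\ell\nmid a(n)$ for some $n$, then $\ell\leq\max\{2|w|+3,\ 2^{22}M^{17}H^3\}$.
\end{itemize}
\end{theorem}

For congruences with $\beta=0$, part i) also holds in weight $1/2$; see Theorem \ref{injth}. The weights $1/2$ and $3/2$ are the subject of the recent preprint \cite{simple}, which gives in weight $1/2$ a bound depending only on the level and the poles. We know of no earlier polynomial bound in negative half-integral weight.

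The proof has three steps. We first show that if two forms of the same integral weight are killed by $U_\ell$ modulo $\ell$, then a differential built from them has no residue at any supersingular point. We apply this to $f$ times the $\ell$-th power of a unary theta series, and to a binary theta series for which $\ell$ is inert. The residue theorem then gives a linear relation among the polar coefficients of $f$, summed over the short vectors of a ternary lattice in the definite quaternion algebra ramified at $\ell$. Finally, when $\ell$ is large, we construct a lattice in which only one pair $\pm v_0$ contributes, so that the relation cannot hold.

The first step is a local form of the familiar isotropy of the conjugate filtration on de Rham cohomology. The connections among quaternion algebras, ternary theta series and forms modulo $\ell$ are classical \cite{gross,serre}. Rolen \cite{rolen} has recently used quaternion orders in a different way, through Borcherds products, to treat the smallest parts function.

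Our main application is the following.

\begin{theorem}\label{frobth}
Let $N\in\N$ and let $\ell\nmid6N$ be prime. Assume one of the following:
\begin{itemize}
\item[a)] $\ell\geq10^{26}N^{10}$;
\item[b)] $\ell\leq2\sqrt N$;
\item[c)] $N$ is a prime power or twice a prime power.
\end{itemize}
Then $c\phi_N(\ell n+\beta)\equiv0\pmod\ell$ for all $n$ if and only if $24\beta\equiv N\pmod\ell$ and \eqref{list} holds.
\end{theorem}

Thus, for each $N$, an explicit finite set of primes remains to be examined, and for each $\ell$, an explicit finite set of values of $N$ remains. We have not been able to close the range between a) and b) for general $N$.

The Main Theorem also settles the case left open in \cite{sinick}.

\begin{corollary}\label{sinickcor}
Let $j$ be odd, let $a_1,\dots,a_j\in\N$, and let $A$ be their least common multiple. If the coefficients of $\prod_{i=1}^j(q^{a_i};q^{a_i})_\infty^{-1}$ have a Ramanujan congruence modulo $\ell$, then
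$$\ell<10^{26}A^7(a_1+\dots+a_j)^3.$$
\end{corollary}

For partitions into $j$ colors, which Boylan \cite{boylan} treated for odd $j\leq47$, this gives $\ell<10^{26}j^3$ for all odd $j$. The exponent $3$ cannot be lowered below $1$, because the complex multiplication of $\eta^4$ produces a congruence whenever $\ell=j+4\equiv2\pmod3$.

The polynomial dependence also restricts congruences on longer progressions, such as those constructed in \cite{ono,aad}.

\begin{corollary}\label{modcor}
Let $f$ be as in Theorem \ref{mainth}, with $w<0$. There is a constant $c>0$, depending only on $w$, $M$ and $H$, with the following property. If $\ell$ is prime, $m\in\N$, $\ell\mid a(\ell mn+B)$ for all $n$, and $\ell\nmid a(mn+B)$ for some $n$, then $m\geq c\,\ell^{1/40}$.
\end{corollary}

In Section \ref{secnot} we set up modular forms modulo $\ell$ and prove the vanishing of residues, see Theorem \ref{resth}. In Section \ref{sectheta} we derive the relation among polar coefficients. In Section \ref{seclat} we construct the lattices. Section \ref{secmain} contains the proofs of Theorem \ref{mainth} and its corollaries, and Section \ref{secfrob} contains the proof of Theorem \ref{frobth}.

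\section{Notation and preliminaries}\label{secnot}

Fix a prime $\ell\geq5$ and a valuation ring $\cO\subset\overline{\Q}$ above $\ell$, with residue field $\F$. We use the same symbol for an element of $\cO$ and its image in $\F$. All levels are divisible by $4$ and prime to $\ell$.

Let $\tG$ be the metaplectic double cover of $SL_2(\Z)$. Its standard generators $S$ and $T$ satisfy $(ST)^3=S^2$, and $S^2$ acts on forms of weight $w$ by $i^{-2w}$. We regard $\Gamma_1(M)$ and $\Gamma(M)$ as subgroups of $\tG$ by means of the automorphy factor of $\sum_{n\in\Z} q^{n^2}$. Then $\Gamma(M)$ is normal in $\tG$. If $\tG_0(M)$ is the preimage of $\Gamma_0(M)$, then $\tG_0(M)/\Gamma_1(M)$ is abelian of order $2\,\#(\Z/M\Z)^\times$.

For $w\in\frac12\Z$, consider the weakly holomorphic forms of weight $w$ on some $\Gamma(M)$ whose $q$-expansions have coefficients in $\cO$. Let $\cM_w$ be the space of their reductions. We use the following facts from \cite[Chapter 1]{katz} and \cite{km}.
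\begin{itemize}
\item The ring $\cM_0$ is the union of the coordinate rings of the smooth connected affine modular curves $Y(M)$ over $\F$. The maps between these curves are \'etale Galois covers, and the action of $SL_2(\Z)$ commutes with reduction.
\item For $24\mid M$, the differential $\eta^4\,dq/q$ is regular and nowhere zero on $Y(M)$.
\item The reduction $\alpha\in\cM_0$ of $E_{\ell-1}\eta^{-2(\ell-1)}$ vanishes exactly at the supersingular points, and its zeros are simple. As a $q$-series, $\alpha=\eta^{-2(\ell-1)}$.
\item A nonzero form of negative weight has a pole at some cusp.
\end{itemize}

Since $\eta$ is invertible and is an eigenvector of $\tG$, we have $\cM_w=\eta^{2w}\cM_0$, and $\tG$ acts on $\cM_w$. Put $\Theta=q\,d/dq$. The congruences $E_{\ell-1}\equiv1$ and $E_{\ell+1}\equiv E_2$, together with the Serre derivative, give
$$\cM_w\subset\cM_{w+\ell-1},\qquad\Theta\cM_w\subset\cM_{w+\ell+1},$$
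and show that both the inclusion and $\Theta$ commute with $\tG$.

We call $f\in\cM_w$ \emph{depleted} if $\Theta^{\ell-1}f=f$, that is, if its coefficients vanish at all exponents divisible by $\ell$. This property is preserved by $\tG$ and by multiplication by $\ell$-th powers.

Let $s\in\N$ be prime to $\ell$. If $f$ is invariant under $\Gamma_1(M)$ and has poles of order at most $H$, then $f(sz)$ is invariant under $\Gamma_1(Ms)$ and has poles of order at most $sH$. For the last assertion, write $\diag(s,1)\gamma$ as an element of $SL_2(\Z)$ times an integral upper triangular matrix.

By a supersingular point $\xi$ we mean a compatible system of supersingular points on the curves $Y(M)$. Orders and residues at $\xi$ do not depend on $M$. For $f\in\cM_w$ we define
$$\fil_\xi(f)=w-(\ell-1)\ord_\xi(f\eta^{-2w}),\qquad\fil(f)=\max_\xi\fil_\xi(f),$$
with the value $-\infty$ for $f=0$. These numbers do not change if $w$ is replaced by $w+\ell-1$, and $\fil_\xi$ is additive on products. For $w'\equiv w\pmod{\ell-1}$, we have $f\in\cM_{w'}$ if and only if $\fil(f)\leq w'$. The next lemma is a pointwise version of standard properties of the filtration.

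\begin{lemma}\label{fillem}
\leavevmode
\begin{itemize}
\item[i)] Nonzero forms whose weights differ by integers, and are pairwise incongruent modulo $\ell-1$, are linearly independent.
\item[ii)] For $0\neq f\in\cM_w$ we have $\fil_\xi(\Theta f)\leq\fil_\xi(f)+\ell+1$, with equality if and only if $\fil_\xi(f)\not\equiv0\pmod\ell$. The same holds for $\fil$.
\end{itemize}
\end{lemma}

\begin{proof}
The series $\eta^{-2}$ is a root of $X^{\ell-1}-\alpha$, which is an Eisenstein polynomial at $\xi$. This proves i).

The derivation $\partial=\eta^{-4}\Theta$ of $\cM_0$ vanishes nowhere, so $\partial\alpha$ is a unit at $\xi$. Since $\Theta\alpha/\alpha=2\Theta\eta/\eta$, for $g\in\cM_0$ we have
$$\Theta(\eta^{2w}g)=\eta^{2w+4}\left(\partial g+wg\,\frac{\partial\alpha}{\alpha}\right).$$
If $\ord_\xi g=m$, the last factor has order at least $m-1$, with equality if and only if $m+w\neq0$ in $\F$. As $\fil_\xi(\eta^{2w}g)\equiv m+w\pmod\ell$, this proves ii) for $\fil_\xi$. Taking maxima proves it for $\fil$.
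\end{proof}

If $f\in\cM_w$ with $w\equiv2\pmod{\ell-1}$, then $f\,dq/q$ is a rational differential. It is regular away from the cusps and the supersingular points, and it is regular at $\xi$ if $\fil_\xi(f)\leq2$. If the weight of $g$ is divisible by $\ell-1$, then $g$ is a rational function and $\Theta g\,dq/q=dg$. We write $\CT$ for the constant term of a $q$-series.

\begin{lemma}\label{ctlem}
Let $f\in\cM_w$ be invariant under $\Gamma(M)$, where $w\equiv2\pmod{\ell-1}$. If $f\,dq/q$ has residue zero at every supersingular point, then
$$\sum_{\gamma\in SL_2(\Z/M\Z)}\CT(f|\gamma)=0.$$
\end{lemma}

\begin{proof}
The differential descends to the compactification of $Y(M)$. Its residue at the cusp $\gamma\infty$ is $M\CT(f|\gamma)$, and each cusp arises from $2M$ elements $\gamma$. Apply the residue theorem.
\end{proof}

The rest of the argument is built on the following result.

\begin{theorem}\label{resth}
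Let $\kappa$ be an integer with $2\leq\kappa\leq\ell-1$, and let $F,G\in\cM_\kappa$ be depleted. Then the differential $F\cdot\Theta^{\ell-\kappa}G\,dq/q$ has residue zero at every supersingular point.
\end{theorem}

\begin{proof}
Put $m=\ell+1-\kappa$. The form $\Theta^{\ell-\kappa}G$ has weight
$$\kappa+(\ell-\kappa)(\ell+1)=\ell m=2-\kappa+(m+1)(\ell-1),$$
so the product has weight congruent to $2$ modulo $\ell-1$. Fix $\xi$, let $c$ be the value of $\eta^{-2\ell m}\Theta^{\ell-\kappa}G$ at $\xi$, and put
$$R=\Theta^{\ell-\kappa}G-c\,\eta^{2\ell m}.$$

We claim that $\fil_\xi(R)\leq2-\kappa$. If not, then by the choice of $c$ we have $\fil_\xi(R)=2-\kappa+s(\ell-1)$ with $1\leq s\leq m$. For $0\leq j\leq\kappa-2$, the number $\fil_\xi(R)+j(\ell+1)$ is congruent modulo $\ell$ to $2-\kappa-s+j$, which lies in $[1-\ell,-1]$. Lemma \ref{fillem} therefore gives
$$\fil_\xi(\Theta^{\kappa-1}R)=\fil_\xi(R)+(\kappa-1)(\ell+1)>\kappa.$$
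On the other hand, $\Theta$ kills $\ell$-th powers, so $\Theta^{\kappa-1}R=\Theta^{\ell-1}G=G\in\cM_\kappa$. This contradiction proves the claim.

By the claim, $FR\,dq/q$ is regular at $\xi$. Since $F$ is depleted, we also have
$$F\eta^{2\ell m}\,\frac{dq}{q}=d\left(\eta^{2\ell m}\,\Theta^{\ell-2}F\right).$$
An exact differential has no residues, and the theorem follows.
\end{proof}

\section{Ternary theta series and polar coefficients}\label{sectheta}

In this section $w\in\frac12+\Z$ and $\ell>2|w|+3$. Then $\kappa=w+\ell/2$ is an integer with $2\leq\kappa\leq\ell-2$.

Let $L$ be a lattice with a positive definite quadratic form $Q:L\to\Z$, and put $(v,v')=Q(v+v')-Q(v)-Q(v')$. We write $L_p=L\otimes\Z_p$. Let $L'$ be the lattice whose completion is the dual of $L_p$ for $p\neq\ell$, and is $L_\ell$ at $\ell$. We call a ternary lattice $L$ \emph{admissible of level $M$} if the following two conditions hold.
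\begin{itemize}
\item[(A1)] $L_\ell$ is the orthogonal sum of a binary lattice that is anisotropic modulo $\ell$ and a lattice spanned by a vector $v$ with $\ord_\ell Q(v)=1$.
\item[(A2)] We are given an isomorphism $(\epsilon,x,y):L'/L\to\Z/2\Z\times(\Z/M\Z)^2$ under which $Q\equiv-\ell\epsilon^2/4+xy/M\pmod1$.
\end{itemize}

\begin{lemma}\label{thetalem}
Let $L$ be admissible. There is a function $\lambda:L'\to\F$ such that
\begin{equation}\label{lambda}
\lambda(-v)=(-1)^{\kappa-1}\lambda(v),\qquad\lambda(v)=0\iff Q(v)\equiv0\pmod\ell,
\end{equation}
and such that the series
$$B(\varphi)=\sum_{v\in L'}\varphi(v)\lambda(v)q^{Q(v)},\qquad\varphi:L'/L\to\F,$$
have the following properties.
\begin{itemize}
\item[i)] They lie in $\cM_{w'}$ for a weight $w'\equiv2-w\pmod{\ell-1}$.
\item[ii)] We have $B(\varphi)|\gamma=B(\varphi|\gamma)$ for an action of $\tG$ on the functions $\varphi$ that satisfies, for some $c_0\in\F^\times$,
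$$(\varphi|T)(\mu)=e(Q(\mu))\varphi(\mu),\qquad(\varphi|S)(\mu)=c_0\sum_{\nu\in L'/L}e(-(\mu,\nu))\varphi(\nu).$$
\item[iii)] If $f\in\cM_w$ is depleted, then $fB(\varphi)\,dq/q$ has residue zero at every supersingular point.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $v_*\in L$ spanning the radical of $L/\ell L$, and put $J=\Z v_*$ and $K=L\cap v_*^\perp$. By (A1), we have $\ord_\ell Q(v_*)=1$, the lattice $K$ is anisotropic modulo $\ell$, and $L_0=J\oplus K$ has index prime to $\ell$ in $L$.

In a basis of $K$, write $Q=a(X-\tau Y)(X-\overline\tau Y)$. Then $\tau\in\cO$, and its reduction is not in $\F_\ell$. Let $\pi$ be the linear form that equals $X-\tau Y$ on $K$ and vanishes on $J$. Its reduction vanishes at $v\in L_0'$ exactly when $Q(v)\equiv0\pmod \ell$. Hence
$$\lambda(v)=\pi(v)^{\kappa-1}Q(v)^{\ell-\kappa}$$
satisfies \eqref{lambda}.

For $\mu\in J'/J$ and $\nu\in K'/K$ put
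$$\vartheta_\mu=\sum_{v\in\mu}q^{Q(v)/\ell},\qquad G_\nu=\sum_{v\in\nu}\pi(v)^{\kappa-1}q^{Q(v)}.$$
These are the theta series of the even lattices $(J,Q/\ell)$ and $(K,Q)$, the latter with a harmonic polynomial. Both lattices have determinant prime to $\ell$. So the reductions lie in $\cM_{1/2}$ and $\cM_\kappa$, and they transform by the reductions of the Weil representations \cite[Theorem 4.1]{borcherds}. Moreover $G_\nu$ is depleted. In characteristic $\ell$ we have $\vartheta_\mu^\ell=\sum_{v\in\mu}q^{Q(v)}$, and therefore
\begin{equation}\label{product}
\vartheta_\mu^\ell\cdot\Theta^{\ell-\kappa}G_\nu=\sum_{v\in\mu+\nu}\lambda(v)q^{Q(v)}.
\end{equation}
Every $B(\varphi)$ is a linear combination of these series. They have weight $w'=\ell/2+\ell(\ell+1-\kappa)$, which proves i).

Raising the Weil representation of $(J,Q/\ell)$ entrywise to the $\ell$-th power gives a representation over $\F$. Its formulas have the same shape, with $Q$ in place of $Q/\ell$. Tensoring it with the representation attached to $K$ gives an action as in ii) on the functions on $L_0'/L_0$. Since $L'/L_0$ is the annihilator of the isotropic subgroup $L/L_0$, the functions that are supported on $L'$ and invariant under $L$ form a stable subspace. This proves ii).

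Finally, $f\vartheta_\mu^\ell\in\cM_\kappa$ is depleted. So iii) follows from \eqref{product} and Theorem \ref{resth}.
\end{proof}

\begin{theorem}\label{relth}
Let $f=\sum a(n)q^n\in\cM_w$ be depleted, invariant under $\Gamma_1(M)$ and an eigenvector of $\tG_0(M)$, with poles of order at most $H$. There is a character $\chi:(\Z/M\Z)^\times\to\F^\times$ with $\chi(-1)=(-1)^{\kappa-1}$ that has the following property. Let $L$ be any admissible lattice of level $M$ such that $y(v)=0$ for all $v\in L'$ with $Q(v)\leq H$. Then
\begin{equation}\label{relation}
\sum_{\substack{v\in L'\\ \epsilon(v)=0,\ y(v)=0}}a(-Q(v))\,\lambda(v)\,g(x(v))=0,\quad\text{where}\quad g(x)=\sum_{d\in(\Z/M\Z)^\times}\chi(d)\,e(dx/M).
\end{equation}
\end{theorem}

\begin{proof}
For $\delta\in\{0,1\}$ and $(c,d)\in(\Z/M\Z)^2$, let $\varphi_{\delta,(c,d)}$ be the function that equals $e(dx/M)$ when $\epsilon=\delta$ and $y=c$, and is zero elsewhere. By (A2) and Lemma \ref{thetalem},
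$$\varphi_{\delta,(c,d)}|T=i^{-\ell\delta}\varphi_{\delta,(c,c+d)},\qquad\varphi_{\delta,(c,d)}|S=c_0M\sum_{\delta'}(-1)^{\delta\delta'}\varphi_{\delta',(d,-c)}.$$
It follows that for all $\gamma\in\tG$,
\begin{equation}\label{sigma}
\varphi_{\delta,(c,d)}|\gamma=\sum_{\delta'}\sigma(\gamma)_{\delta\delta'}\,\varphi_{\delta',(c,d)\gamma},
\end{equation}
where $\sigma$ is the two-dimensional representation obtained by taking $(c,d)=(0,0)$.

The relation $(ST)^3=S^2$ forces $c_0M=(1+i^{-\ell})^{-1}$. Thus $\sigma$ does not depend on $L$. If $\ell\equiv3\pmod4$, it is the reduction of the representation on the two series $\sum_{n\equiv\delta\,(2)}q^{n^2/4}$. If $\ell\equiv1\pmod4$, it is the reduction of the complex conjugate of that representation. In both cases $\sigma_{01}$ vanishes on $\tG_0(4)$, and $\sigma_{00}$ is a character of $\tG_0(4)$. This character is trivial on $\Gamma_1(4)$ and satisfies $\sigma(S^2)_{00}=i^\ell$.

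Let $\chi$ be the product of $\sigma_{00}$ and the character by which $\tG_0(M)$ acts on $f$. It is trivial on $\Gamma_1(M)$ and on $S^4$, so it is a character of the lower right entry $d$ modulo $M$. We have $\chi(-1)=i^{\ell-2w}=(-1)^{\kappa-1}$.

The form $\Phi=fB(\varphi_{0,(0,1)})$ is invariant under $\Gamma_1(M)$. By Lemmas \ref{thetalem} and \ref{ctlem}, the sum of $\CT(\Phi|\gamma)$ over $SL_2(\Z/M\Z)$ is zero. Let $(c,d)$ be the bottom row of $\gamma$. If $c\neq0$ in $\Z/M\Z$, then by \eqref{sigma} and the hypothesis on $L$, all exponents of $B(\varphi_{0,(0,1)})|\gamma$ exceed $H$. So $\CT(\Phi|\gamma)=0$. If $c=0$, then $\Phi|\gamma=\chi(d)fB(\varphi_{0,(0,d)})$. Each such bottom row occurs $M$ times, and summing over $d$ gives \eqref{relation}.
\end{proof}

\section{Lattices with an isolated vector}\label{seclat}

For a lattice $\Lambda$ in a positive definite rational quadratic space, let $\min\Lambda$ be the least nonzero value of $Q$ on $\Lambda$. Let $\vol\Lambda$ be the covolume of $\Lambda$ for the length function $\sqrt Q$.

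\begin{lemma}\label{planelem}
Let $\Lambda$ be a lattice in a positive definite rational plane $W$ such that $W_2=W\otimes\Q_2$ is isotropic. For some $\rho\in SO(W_2)$, the lattice obtained from $\Lambda$ by replacing $\Lambda_2$ with $\rho\Lambda_2$ has minimum at least $\frac1{16}\vol\Lambda$.
\end{lemma}

\begin{proof}
For a lattice in $W$ put $t=\vol/\min$. If $v$ is a shortest vector, then every lattice vector $v'\notin\Q v$ satisfies $Q(v)Q(v')\geq\vol^2$, that is,
\begin{equation}\label{second}
Q(v')\geq t^2Q(v).
\end{equation}

Choose coordinates $X,Y$ on $W_2$ whose axes are isotropic, so that $SO(W_2)$ consists of the maps $\diag(s,s^{-1})$. Scale them so that $\Lambda_2$ projects onto $\Z_2$ in each coordinate. For $j\geq0$ and $b\in\Z_2^\times$, let $\Lambda(j,b)$ be the lattice that agrees with $\Lambda$ at the odd primes and whose completion at $2$ is
$$\{(X,Y)\in\Z_2^2:\ Y\equiv bX\pmod{2^j}\}.$$
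Then $\Lambda=\Lambda(d,a)$ for some $d$ and $a$. The lattice $\Lambda(0)=\Lambda(0,b)$ does not depend on $b$.

The translates of $\Lambda(0)$ under the maps $\diag(2^m,2^{-m})$ have equal volume, and the values of $Q$ on them lie in a fixed discrete subgroup of $\Q$. After translating $\Lambda$ and rescaling the coordinates, we may therefore assume that $\Lambda(0)$ has the largest minimum among them.

We claim that then $t(\Lambda(0))\leq2$. A shortest vector $v$ of $\Lambda(0)$ is primitive, so we may suppose that its coordinate $X$ is a unit. The translate with completion $2\Z_2\times\frac12\Z_2$ meets $\Q v$ in $2\Z v$ and is contained in $\frac12\Lambda(0)$. By \eqref{second} its minimum is at least $\min\{4,t^2/4\}\,Q(v)$. This would exceed $Q(v)$ if $t>2$, which proves the claim.

Passing to a sublattice of index $2$ at most doubles $t$. Hence $t(\Lambda(j,a))\leq16$ for $j\leq3$, and we are done if $d\leq3$.

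Now suppose that $j\geq3$ and $t(\Lambda(j,b))\leq16$. The two sublattices $\Lambda(j+1,b)$ and $\Lambda(j+1,b+2^j)$ intersect in $2\Lambda(j,b)$. So one of them omits a shortest vector of $\Lambda(j,b)$. By \eqref{second}, passing to this sublattice replaces $t$ by a number at most $\max\{t/2,2\}$. By induction there is $b\equiv a\pmod8$ with $t(\Lambda(d,b))\leq16$. Write $b=as^{-2}$ with $s\in\Z_2^\times$. Then $\Lambda(d,b)$ is the translate of $\Lambda$ under $\diag(s,s^{-1})$.
\end{proof}

\begin{proposition}\label{latprop}
Let $M,n\in\N$ with $4\mid M$ and $\ell\nmid Mn$. Suppose that $-\ell n$ is a square in $\Q_p$ whenever $p^2\mid M$. For each prime $p\mid M$ let $x_p\in\Z_p$ be given, with $x_p=1$ if $p^2\nmid M$. Then there are an admissible lattice $L$ of level $M$ and a vector $v_0\in L'$ with the following properties.
\begin{itemize}
\item[i)] We have $Q(v_0)=n$ and $\epsilon(v_0)=0$, and $v_0$ is primitive in $L'_p$ whenever $p^2\nmid M$.
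\item[ii)] If $r\in\Q$ and $v=rv_0\in L'$, then $y(v)=0$, and for all $p\mid M$ we have $rx_p\in\Z_p$ and $x(v)\equiv rx_p\pmod{M\Z_p}$.
\item[iii)] If $v\in L'$ and $v\notin\Q v_0$, then $Q(v)\geq\sqrt{\ell/n}\,/(64M)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $V$ be the space of elements of trace zero in the quaternion algebra ramified at $\ell$ and $\infty$, and let $Q$ be $\ell$ times the reduced norm. For $p\neq\ell$ the algebra is split, so $V_p$ has coordinates in which
\begin{equation}\label{coords}
Q(u,x,y)=-\ell u^2+xy/M.
\end{equation}
The space $V_\ell$ is the orthogonal sum of the norm form of the unramified quadratic extension of $\Q_\ell$ and a line on which $Q$ has odd valuation. Hence $V$ represents $n$ at every place. By the Hasse--Minkowski theorem there is $v_0\in V$ with $Q(v_0)=n$.

We define $L$ through its completions. Let $L_\ell=\{v\in V_\ell:Q(v)\in\Z_\ell\}$. This lattice satisfies (A1) and contains $v_0$ as a primitive vector.

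Let $p\neq\ell$. By Witt's theorem we may choose the coordinates \eqref{coords} so that
$$v_0=\begin{cases}(u_p,x_p,0),\ \text{where }-\ell u_p^2=n,&\text{if }p^2\mid M,\\ (0,1,nM)&\text{if }p^2\nmid M.\end{cases}$$
Let $L_p=\Z_p\times M\Z_p\times M\Z_p$, whose dual is $\frac12\Z_p\times\Z_p\times\Z_p$. For $p\nmid\ell M$ we need only that $L_p$ is self-dual and contains $v_0$ as a primitive vector. So for all but finitely many $p$ we may use instead the completion of one fixed lattice in $V$. This defines an admissible lattice $L$, with $\epsilon=2u$ at the prime $2$, and i) and ii) hold.

The positive rational number $(\vol L')^2$ is determined by its valuations, and it equals $\ell/(16M^2)$. Let $\Lambda$ be the orthogonal projection of $L'$ to $W=v_0^\perp$. A generator of $L'\cap\Q v_0$ has $Q\leq n$, so
$$\vol\Lambda\geq\frac{\sqrt{\ell/n}}{4M}.$$
Since $n=-\ell u_2^2$, Witt cancellation shows that $W_2$ is isotropic. Take $\rho$ as in Lemma \ref{planelem}, and extend it to $V_2$ by fixing $v_0$. Replace $L_2$ by $\rho L_2$, transporting the coordinates. This preserves admissibility and the properties i) and ii), and the new projection has minimum at least $\sqrt{\ell/n}/(64M)$. This gives iii).
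\end{proof}

\section{Proof of Theorem \ref{mainth}}\label{secmain}

We first treat the residue class $\beta=0$, which is the essential case.

\begin{theorem}\label{injth}
Let $w\in\frac12+\Z$ and $M,H\in\N$ with $4\mid M$, and let $\ell>\max\{2|w|+3,\ 2^{22}M^7H^3\}$. If $f\in\cM_w$ is depleted, is invariant under $\Gamma_1(M)$ and has poles of order at most $H$, then $f$ has no pole at $\infty$.
\end{theorem}

\begin{proof}
Suppose that $f$ has a pole at $\infty$. The order of $\tG_0(M)/\Gamma_1(M)$ is prime to $\ell$. Replacing $f$ by a linear combination of its translates, we may therefore assume that $f$ is an eigenvector of $\tG_0(M)$. Let $n\leq H$ be the exact order of its pole at $\infty$.

We rescale $f$ to meet the local condition of Proposition \ref{latprop}. Let $R$ be the product of the primes $p$ with $p^2\mid M$. Choose $s_1\mid R$ so that $ns_1$ has even valuation at each $p\mid R$. By the Chinese remainder theorem there is a positive integer $s_2\leq4\rad M$, prime to $M$, such that $-\ell ns_1s_2$ is a square in $\Q_p$ for each $p\mid R$. After removing square factors we may assume that $s_2$ is squarefree. Put $s=s_1s_2$. Then $s\leq4R\rad M\leq4M$, and $p^2\mid Ms$ only if $p\mid R$.

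Put $M_1=Ms$, $H_1=Hs$ and $n_1=ns$, and write $f(sz)=\sum a_1(m)q^m$. This form satisfies the hypotheses of Theorem \ref{relth} with $M_1$ and $H_1$, and its pole at $\infty$ has exact order $n_1$. Moreover $\ell\nmid M_1n_1$, and
\begin{equation}\label{size}
2^{12}M_1^2\,n_1H_1^2\leq2^{12}M^2s^5H^3\leq2^{22}M^7H^3<\ell.
\end{equation}

Let $\chi$ and $g$ be given by Theorem \ref{relth}. The Gauss sum factors as $g=\prod_{p\mid M_1}g_p$, where $g_p$ is a function on $\Z_p/M_1\Z_p$, the Fourier transform of the $p$-part of $\chi$. By Fourier inversion $g_p$ is not identically zero. If $p^2\mid M_1$, choose $x_p\in\Z_p$ of least valuation such that $g_p(x_p)\neq0$. If $p$ divides $M_1$ exactly once, put $x_p=1$. Then $g_p(1)$ is a Gauss sum modulo $p$, so it is nonzero in $\F$.

Let $L$ and $v_0$ be given by Proposition \ref{latprop}, applied to $M_1$, $n_1$ and these $x_p$. By \eqref{size} and part iii) of that proposition, every $v\in L'$ with $Q(v)\leq H_1$ lies in $\Q v_0$. By part ii) it has $y(v)=0$. Hence \eqref{relation} holds for $a_1$.

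A nonzero term of \eqref{relation} comes from a vector $v=rv_0$ with $0<|r|\leq1$. Suppose that $|r|<1$. Then $\ord_p r<0$ for some prime $p$, and $p^2\mid M_1$ by part i). Now $rx_p$ has smaller valuation than $x_p$, so $g(x(v))=0$. Thus only $\pm v_0$ contribute. Their contributions are equal, by \eqref{lambda} and because $g(-x)=(-1)^{\kappa-1}g(x)$. We obtain
$$2\,a_1(-n_1)\,\lambda(v_0)\prod_{p\mid M_1}g_p(x_p)=0.$$
Every factor is nonzero, which is a contradiction.
\end{proof}

The other residue classes are handled by the theta cycle argument of Kiming and Olsson \cite{ko}; see also \cite[Section 4]{dewar}.

\begin{lemma}\label{kolem}
Let $w\in\frac12+\Z$ with $2|w|<\ell$, and let $\beta\in\F_\ell^\times$. Suppose that the coefficients of $f\in\cM_w$ vanish at all exponents congruent to $\beta$.
\begin{itemize}
\item[i)] They vanish at all exponents $m$ with $\left(\frac m\ell\right)=\left(\frac\beta\ell\right)$.
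\item[ii)] If $w<0$, then $\fil(f)<w$.
\item[iii)] If $w\geq3/2$ and $\fil(f)=w$, then $\Theta^{(\ell-1)/2}f\in\cM_w$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $k=(\ell-1)/2$. The hypothesis says that $\sum_{j=1}^{\ell-1}\beta^{-j}\Theta^jf=0$. The weight of $\Theta^jf$ is congruent to $w+2j$ modulo $\ell-1$. So Lemma \ref{fillem} i) gives
\begin{equation}\label{cycle}
\Theta^{k+1}f=-\left(\frac\beta\ell\right)\Theta f,
\end{equation}
which proves i).

Assume now that $\fil(f)=w$. If $w<0$, then the odd numbers $2w+2j$ with $0\leq j\leq k$ lie strictly between $-\ell$ and $\ell$. By Lemma \ref{fillem} ii), $\fil(\Theta^jf)$ is strictly increasing for $0\leq j\leq k+1$. This contradicts \eqref{cycle} and proves ii).

Let $w\geq3/2$. We have $\fil(\Theta f)=w+\ell+1$. For $1\leq j\leq k$ write
$$\fil(\Theta^{j+1}f)=\fil(\Theta^jf)+\ell+1-s_j(\ell-1),\qquad s_j\geq0.$$
By \eqref{cycle}, the sum of the $s_j$ is $(\ell+1)/2$. If $s_k>0$, then $\fil(\Theta^kf)\equiv0\pmod\ell$, and \eqref{cycle} gives $2w\equiv2s_k\pmod\ell$. This is impossible, because $2s_k-2w$ is odd and lies strictly between $-\ell$ and $\ell$. Hence $s_k=0$ and $\fil(\Theta^kf)=w$.
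\end{proof}

\begin{proof}[Proof of Theorem \ref{mainth}]
Suppose that $\ell$ exceeds the stated bound, and regard $f$ as a nonzero element of $\cM_w$. If $\fil(f)<w$, then $\eta^{24H}f$ is a nonzero form without poles, of weight $w+12H-\ell+1<0$. This is impossible, so $\fil(f)=w$.

We prove i). If $\ell\mid\beta$, then $f$ is depleted, and this contradicts Theorem \ref{injth}. If $\ell\nmid\beta$, then Lemma \ref{kolem} shows that $w\geq3/2$ and $\Theta^{(\ell-1)/2}f\in\cM_w$. This form is depleted and invariant under $\Gamma_1(M)$, and its poles have order at most $H$. It has a pole at $\infty$ because $H<\ell$. Again this contradicts Theorem \ref{injth}.

We prove ii). By Lemma \ref{kolem} we have $\ell\mid\beta$, so $f$ is depleted. Since $w<0$, some translate $f|\gamma$ has a pole at $\infty$. This translate is depleted and invariant under $\Gamma(M)$. Hence $(f|\gamma)(Mz)$ is depleted and invariant under $\Gamma_1(M^2)$, and its poles have order at most $MH$. Theorem \ref{injth}, applied with $M^2$ and $MH$, gives a contradiction.
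\end{proof}

\begin{proof}[Proof of Corollary \ref{sinickcor}]
We may assume that $\ell\geq5$. The form $\prod_i\eta(24a_iz)^{-1}$ then has a Ramanujan congruence modulo $\ell$. It has weight $-j/2$, level $576A$ and poles of order at most $H=\sum a_i$, and its leading term is $q^{-H}$. Apply Theorem \ref{mainth} i), and note that $2^{22}\cdot576^7=2^{64}3^{14}<10^{26}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{modcor}]
We may assume that $\ell\nmid m$. The series $\sum_{n\equiv B\,(m)}a(n)q^n$ is a linear combination of the forms $f(z+b/m)$ with $b\in\Z$. It is a form on $\Gamma_1(Mm^2)$ with poles of order at most $m^2H$. It is nonzero modulo $\ell$ and has a Ramanujan congruence. Theorem \ref{mainth} ii) gives $\ell\leq\max\{2|w|+3,\ 2^{22}M^{17}H^3m^{40}\}$.
\end{proof}

\section{Proof of Theorem \ref{frobth}}\label{secfrob}

In this section $\ell\nmid6N$, and we regard the series \eqref{hdef} as elements of $\cM_{-1/2}$. They are the theta series of the cosets of the root lattice $A_{N-1}$ in its dual, divided by $\eta^N$. Put $Q_N(r)=r(N-r)/(2N)\in\Q/\Z$. For some $c\in\F^\times$ we have
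\begin{equation}\label{htrans}
h_{N,r}|T=e(Q_N(r)-N/24)\,h_{N,r},\qquad h_{N,r}|S=c\sum_{r'\bmod N}e(rr'/N)\,h_{N,r'}.
\end{equation}

For $\varepsilon\in\{0,\pm1\}$, let $\Pi_\varepsilon$ be the operator that keeps the terms $q^m$ with $\left(\frac m\ell\right)=\varepsilon$ and discards the rest. It is a polynomial in $\Theta^{(\ell-1)/2}$, so it commutes with $\tG$.

\begin{lemma}\label{alllem}
If $\Pi_\varepsilon h_{N,r}=0$ for all $r$, then $\varepsilon=0$ and \eqref{list} holds.
\end{lemma}

\begin{proof}
By \eqref{hdef},
$$\Bigl(\eta^{-1}\sum_{m\in\Z}q^{m^2/2}\Bigr)^N=\sum_{r\bmod N}h_{N,r}\sum_{m\equiv r\,(N)}q^{m^2/(2N)}.$$
The left side is an eta quotient of level prime to $\ell$, and hence a unit of $\cM_0$. If $\varepsilon\neq0$, then by Lemma \ref{kolem} ii) the right side vanishes at every supersingular point. So $\varepsilon=0$, and Theorem \ref{chenth} applies.
\end{proof}

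The next two propositions pass from the single series $h_{N,0}$ to a full family. The first starts from the Frobenius factorization used by Garvan and Sellers \cite{gs}.

\begin{proposition}\label{largeprop}
Write $N=a+\ell b$ with $1\leq a<\ell$, and suppose that $\ell\leq2\sqrt N$. If $\Pi_\varepsilon h_{N,0}=0$, then $\Pi_\varepsilon h_{a,s}=0$ for all $s$.
\end{proposition}

\begin{proof}
We have $b\geq1$ and $N>a^2/4$. Put $J(\zeta,q)=\sum_{m\in\Z}\zeta^mq^{m^2/2}$, and let $t_j(q)$ be the coefficient of $\zeta^j$ in $J^b$. Modulo $\ell$ we have $J^N=J^a\cdot J(\zeta^\ell,q^\ell)^b$. Comparing coefficients of $\zeta^r$ gives
$$\eta^{\ell b}h_{N,r}=\sum_{s+\ell j=r}u_{s,j}\,h_{a,s},\qquad u_{s,j}=q^{s^2/(2a)-(s+\ell j)^2/(2N)}\,t_j(q^\ell).$$
All exponents of $\eta^{\ell b}$ and of $u_{s,j}$ are divisible by $\ell$, and $u_{s+a,j+b}=u_{s,j}$. For $0\leq j<b$, the order in $q$ of $u_{s,j}$ is at least
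\begin{equation}\label{order}
\frac{s^2}{2a}-\frac{(s+\ell j)^2}{2N}+\frac{\ell j}2=\ell\left(\frac{(bs-aj)^2}{2abN}+\frac{j(b-j)}{2b}\right).
\end{equation}
For $j=0$ this is the exact order, and the leading coefficient is $1$.

By \eqref{htrans}, the hypothesis implies $\Pi_\varepsilon\sum_{r\bmod N}h_{N,r}=0$. Summing over $r$ modulo $N$ amounts to summing over $(s,j)\in\Z^2$ modulo $(a,b)$. Therefore
\begin{equation}\label{vanish}
\sum_{0\leq s\leq a/2}u_s\,\Pi_\varepsilon h_{a,s}=0,\qquad\text{where}\quad u_s=\sum_{s'\equiv\pm s\,(a)}\ \sum_{0\leq j<b}u_{s',j}.
\end{equation}
By \eqref{order}, the terms of $u_s$ with $j\neq0$ have order at least $\ell/4$. Among the terms with $j=0$, those with $s'=\pm s$ have the least order, namely $\ell bs^2/(2aN)<\ell/8$. Hence $u_s$ has exactly this order, with leading coefficient $1$ or $2$.

The order of a nonzero term of \eqref{vanish} is thus congruent modulo $1$ to
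$$-\frac a{24}+\frac{s(a-s)}{2a}+\frac{\ell bs^2}{2aN}=-\frac a{24}+\frac s2-\frac{s^2}{2N}.$$
Since $0\leq s^2<N$, these numbers are distinct modulo $1$. So every term of \eqref{vanish} is zero.
\end{proof}

\begin{proposition}\label{ppprop}
Let $N=p^k$ or $N=2p^k$, where $p$ is prime and $k\geq1$. If $\Pi_\varepsilon h_{N,0}=0$, then $\Pi_\varepsilon h_{N,r}=0$ for all $r$.
\end{proposition}

\begin{proof}
For each exponent $m$ with $\left(\frac m\ell\right)=\varepsilon$, the coefficient of $q^m$ in $h_{N,r}$ is a function of $r\in\Z/N\Z$. Let $\cE$ be the $\F$-span of these functions. Its elements are even and vanish at $0$.

The annihilator of $\cE$ consists of the functions $\varphi$ with $\Pi_\varepsilon\sum_r\varphi(r)h_{N,r}=0$, and it is stable under the operators in \eqref{htrans}. Hence $\cE$ is stable under the Fourier transform and under multiplication by $e(Q_N)$. It is therefore also stable under multiplication by the indicator function of any level set of $Q_N$. Since Fourier transforms of elements of $\cE$ vanish at $0$, every element of $\cE$ has sum zero.

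Suppose that $\cE\neq0$. Let $d$ be the largest power of $p$ dividing $N$ such that all elements of $\cE$ are supported on multiples of $d$. By the Fourier transform, they are all invariant under translation by $N/d$. Hence $d^2\mid N$, and so $pd\mid N$. By the maximality of $d$, there are $\psi\in\cE$ and $r=dr_1$ with $p\nmid r_1$ and $\psi(r)\neq0$. We may assume that $\psi$ is supported on the level set of $Q_N$ through $r$.

If $dr_2$ lies in this level set, then $r_2^2\equiv r_1^2$ modulo $N/d^2$, and modulo $2N/d^2$ when $N$ is even. For our values of $N$ this forces $r_2\equiv\pm r_1\pmod{N/d^2}$. So $\psi$ is $\psi(r)$ times the indicator function of $\pm r+(N/d)\Z$. Its sum is $d\,\psi(r)$ or $2d\,\psi(r)$, which is nonzero. This contradiction shows that $\cE=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frobth}]
The listed congruences hold by Theorem \ref{chenth} with $r=0$. Conversely, suppose that $c\phi_N(\ell n+\beta)\equiv0\pmod\ell$ for all $n$.

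By \eqref{cphi}, the form $h_{N,0}(24z)=q^{-N}+\cdots$ has weight $-1/2$, level $576N$ and poles of order at most $N$. It has a Ramanujan congruence modulo $\ell$. Theorem \ref{mainth} i) gives
$$\ell\leq2^{22}(576N)^7N^3<10^{26}N^{10},$$
so there is no congruence in case a).

Let $\varepsilon$ be the Legendre symbol of $\beta-N/24$ modulo $\ell$. Then $\Pi_\varepsilon h_{N,0}=0$. This is immediate if $\varepsilon=0$, and it follows from Lemma \ref{kolem} i) otherwise. In case b), apply Proposition \ref{largeprop}, and then Lemma \ref{alllem} with $a$ in place of $N$. In case c), apply Proposition \ref{ppprop}, which is not needed if $N=1$, and then Lemma \ref{alllem}. In both cases $\varepsilon=0$, which means that $24\beta\equiv N\pmod\ell$, and \eqref{list} holds.
\end{proof}

\end{document}
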